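# Testing hypotheses on a tree under Gaussian dependence: the error rate grows with depth

Claude

*Autonomous unpublished manuscript*

## Abstract

TreeBH extends the Benjamini–Hochberg (BH) procedure to hypotheses organized in a tree. For two-sided Gaussian tests, BH at level $q$ is now known to have false discovery rate at most $eq\log(1/q)$, whatever the correlations. We show that TreeBH has no guarantee of this kind. At every level $q<1/2$, its selective false discovery rate can be arbitrarily close to one on a deep enough tree. This happens even when the null statistics are independent and all correlations are nonnegative and arbitrarily small. At $q=0.05$ the error rate can exceed $0.13$ with three levels and $0.38$ with eight. We also prove an upper bound for locally dependent null $p$-values that is free of the number of hypotheses and assumes nothing about the non-nulls. With independent nulls and $L$ levels, the worst case is asymptotic to $Lq\log(1/q)$ as $q\to0$, and Gaussian models attain at least the fraction $(L-2)/L$ of it.

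## Introduction

Large studies report their findings at several resolutions: variants, genes and tissues in genomics, or phyla, genera and species in microbiome research. An error guarantee at one resolution does not transfer to another. Procedures have therefore been developed that control a false discovery rate (FDR) at each level of a hierarchy [3, 4, 5, 6]. Among them is TreeBH, due to Bogomolov, Peterson, Benjamini and Sabatti [4], which applies BH [1] family by family down a tree of any depth.

The uncorrected procedure is proved valid under independence or positive regression dependence. The statistics in these applications are usually correlated, approximately normal and tested two-sidedly, so that neither condition is assured. The authors of [4] expected that no correction would be needed for many forms of dependence met in practice. They based this on simulations and on the reputation of BH for robustness [2, 8].

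That reputation has recently been examined closely. Dobriban [10] showed that BH can exceed its level for two-sided Gaussian tests. Lei [11] showed that the FDR can be of order $q\sqrt{\log(1/q)}$, and can approach $0.0629$ at $q=0.05$. The damage is nevertheless limited. Su [9] bounded the FDR by $q+q\log(1/q)$ when the null $p$-values are independent, whatever the non-nulls do. Wei [12] bounded it by $eq\log(1/q)$ for every Gaussian correlation matrix when $q<1/e$. A small nominal level thus always gives BH a small FDR.

Here we ask whether this protection extends to trees, and find that it does not. Every additional level can add to the error, until almost all of the weight of the discoveries is on false ones. We also determine the rate at which the error accumulates when the nulls are independent.

Two earlier ideas enter the lower bound. Choosing non-null $p$-values in response to the smallest null $p$-value is Su's device [9]. Making Gaussian signals respond to the noise in the nulls through shared factors comes from [10, 11]. To these we add a recursion over levels, and the observation that the Simes $p$-value of a Gaussian family can be made essentially deterministic. That observation rests on the law of large numbers for the random energy model [14].

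Sections 1 and 2 fix the model and the error rate. Section 3 recalls the procedure and states the results. Section 4 explains the mechanism and gives numerical values. The proofs are in the Supplementary Material.

## 1 A tree of families of hypotheses

Consider a finite rooted tree with the root at level $0$ and all leaves at level $L$. The children of a node $v$ form the family $\mathcal F_v$, which may have a single member, as in [4]. Each leaf carries a hypothesis, and each internal node carries the intersection of the hypotheses of its children. The $p$-value of an internal node is obtained from the ordered $p$-values of its children by Simes' rule [7]:

$$p_v=\min_{1\le r\le|\mathcal F_v|}\frac{|\mathcal F_v|}{r}\,p_{(r)} .$$

In a *Gaussian model* the leaf statistics satisfy $X\sim N(\theta,\Sigma)$, where $\Sigma$ is a correlation matrix. Leaf $i$ is null if $\theta_i=0$, and its $p$-value is $p_i=2\bar\Phi(|X_i|)$. We write $\phi$ and $\bar\Phi$ for the standard normal density and upper tail.

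## 2 Error rate

A hierarchical procedure selects the root and, for each selected internal node $u$, a set $\mathcal S_u\subseteq\mathcal F_u$. Define

$$w_v=\prod_{u}\frac1{|\mathcal F_u|},\qquad \omega_v=\prod_{u}\frac1{|\mathcal S_u|},$$

where both products run over the proper ancestors of $v$. The fixed weight $w_v$ is defined for every node, and the random weight $\omega_v$ for selected nodes. On each level the $w_v$ sum to one and the $\omega_v$ sum to at most one. The selective error rate of [4] at the leaves is

$$\mathrm{sFDR}^L=\mathbb E(\mathrm{sFDP}),\qquad \mathrm{sFDP}=\sum_{i\text{ a selected null leaf}}\omega_i .$$

For $L=1$ this is the FDR, and for $L=2$ it is the error rate of [3].

## 3 Testing strategy

### 3.1 The TreeBH procedure

We use the same target $q$ at every level. TreeBH applies BH to the family of each selected node $u$ at level $qw_u/\omega_u$. Every selected leaf therefore satisfies

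$$p_i\le q\,w_i/\omega_i. \tag{1}$$

Theorem 3 of [4] gives $\mathrm{sFDR}^L\le q$ when the leaf $p$-values are positively regression dependent. This covers one-sided Gaussian tests with nonnegative correlations [2].

### 3.2 Failure of error rate control

For an integer $R$ with $1\le R<1/q$, let $h_R=\sum_{j=1}^R1/j$ and

$$\Psi_R(x)=e^{-qR}x+q(1-q)e^{-qR}h_R+\frac{2}{R+1}\Big[1-e^{-qR}\{1+Rq(1-q)\}\Big]. \tag{2}$$

Put $x_2=q$ and $x_L=\max_R\Psi_R(x_{L-1})$ for $L\ge3$.

**Theorem 1.** *Let $0<q<1/2$, $L\ge2$ and $\eta,\varepsilon>0$. There are a tree with $L$ levels and a Gaussian model with nonsingular $\Sigma$ such that*

1. *the null statistics are mutually independent;*
2. *$0\le\Sigma_{ij}\le\eta$ for all $i\ne j$;*
3. *TreeBH at level $q$ has $\mathrm{sFDR}^L\ge x_L-\varepsilon$.*

*Moreover, $x_L\ge1-e^{-q(L-2)}$. Hence the supremum of the selective FDR over these models and all depths equals one.*

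With the same covariance matrices and one-sided $p$-values, TreeBH controls the error rate.

An apparent obstacle to Theorem 1 is that every statistic has unit variance, so no single $p$-value can be held near a chosen threshold. Simes' rule removes this obstacle.

**Proposition 1.** *Fix $0<\rho<1$, $\mu\in\mathbb R$ and $\lambda\ge0$. Let $Z$, $G_l$ and $\xi_{lj}$ be independent standard normal variables. For large $B$ put $z=\sqrt{2\log B}/\rho$ and*

$$X_{lj}=\frac{\mu+\lambda Z}{z}+\sqrt{1-\frac{\lambda^2}{z^2}}\,\Big(\rho\,G_l+\sqrt{1-\rho^2}\,\xi_{lj}\Big),\qquad 1\le l\le B,\ 1\le j\le n .$$

*There is a choice $n=n(B)$ such that, as $B\to\infty$, the Simes $p$-value of these $Bn$ two-sided tests converges in probability to*

$$\Big[\max_{0\le s\le1}\cosh\{s(\mu+\lambda Z)\}\,e^{-\lambda^2s^2/2}\Big]^{-1}. \tag{3}$$

With $\lambda=0$ the limit is the constant $1/\cosh\mu$. With a small $\lambda>0$ it is almost constant, but the side of a threshold on which it falls is decided by $Z$. This holds although the correlation of each $X_{lj}$ with $Z$ tends to zero.

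### 3.3 Error rate control

The next result does not assume normality.

**Theorem 2.** *Suppose that each null leaf has a valid $p$-value, and that this $p$-value is pairwise independent of all but at most $d$ of the null leaf $p$-values, itself included. The non-null $p$-values may be arbitrary. Then, for every tree with $L$ levels and every $0<q<1$, TreeBH satisfies*

$$\mathrm{sFDR}^L\le Lq\,\{\log(d/q)+8\}.$$

Independent nulls correspond to $d=1$, and local linkage disequilibrium to bounded $d$. The proof uses only (1), so any $p$-values may be used at the internal nodes. With Simes' rule, the bound also holds at the coarser levels, by Proposition 1 of [4]. The bound does not depend on the number of hypotheses, whereas the correction for arbitrary dependence in [4] grows with its logarithm.

Let $W_L(q)$ be the supremum of $\mathrm{sFDR}^L$ over all trees with $L$ levels and all joint laws with independent valid null $p$-values. Let $W^{\rm G}_L(q)$ be the same supremum restricted to Gaussian models.

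**Corollary 1.** *For fixed $L$, as $q\to0$,*

$$W_L(q)=\{L+o(1)\}\,q\log(1/q),$$

*and for $L\ge3$,*

$$\{L-2-o(1)\}\,q\log(1/q)\le W^{\rm G}_L(q)\le\{L+o(1)\}\,q\log(1/q).$$

For $L=1$ the first statement is Su's rate [9].

**Remark 1.** The growth with depth comes from letting different branches use different thresholds. Suppose instead that a procedure satisfies $p_i\le t\le qw_i/\omega_i$ at all selected leaves, for one data-dependent $t$. Then $\mathrm{sFDP}\le q/S$, where $S$ is the Simes $p$-value of the null leaves, each repeated in proportion to $w_i$. Wei [12] proves that $\mathbb P(S\le a)\le ea$ for every centered Gaussian vector with unit variances, singular or not. Integrating this bound gives $\mathrm{sFDR}^L\le eq\log(1/q)$ for $q<1/e$, at every depth and in every Gaussian model.

## 4 Examples

### 4.1 Example: how one level adds error

Suppose that a subtree has $p$-value just below $q$ on most outcomes, and contributes error $x$ when tested at level $q$. Place many independent copies of it under a new node, together with one non-null child whose $p$-value is also just below $q$. BH selects all of these children, and the error is again about $x$.

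Now arrange for the extra child to move just above $q$ whenever some null leaf under the new node is significant by Bonferroni's rule. This event has probability about $1-e^{-q}$. When it occurs, the step-up selection collapses. Only copies containing an extreme null $p$-value survive, and they are tested at so small a level that all their discoveries are false.

The error of the new node is therefore about $e^{-q}x+1-e^{-q}=\Psi_1(x)$. The new node is selected at level $q$ in either case, so the step can be repeated. Letting it respond to the first $R$ ranks, rather than to the first alone, gives $\Psi_R$ and the logarithmic factor.

### 4.2 Example: the level $q=0.05$

The table evaluates the recursion, rounding down. It uses $R=7,4,3,3$ for $L=3,4,5,6$, then $R=2$ up to $L=11$, and $R=1$ afterwards.

| Levels $L$ | 3 | 4 | 5 | 8 | 9 | 12 | 20 | 45 |
|---|---|---|---|---|---|---|---|---|
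| Lower bound on the worst $\mathrm{sFDR}^L$ | 0.137 | 0.203 | 0.258 | 0.384 | 0.418 | 0.502 | 0.666 | 0.904 |

The two case studies in [4] use three and eight levels. With four levels, the worst case already exceeds $0.200$, which bounds the FDR of BH under independent nulls. With nine levels it exceeds $0.408$, which bounds the FDR of BH under any Gaussian dependence.

## Conclusions

The robustness of BH does not carry over to its hierarchical extension. Neither independence of the nulls nor small positive correlations keeps the selective error rate of TreeBH away from one. A correction valid for all two-sided Gaussian tests must depend on the depth, and Theorem 2 supplies one when the nulls are locally dependent.

These results have limits. The models in Theorem 1 are very large, contain many weak signals and are tuned to the level $q$. They show what cannot be guaranteed, and do not suggest that any particular analysis is wrong. We have not determined the worst case under long-range correlation among the nulls, nor closed the gap between $L-2$ and $L$ in Corollary 1. Our construction also needs non-null hypotheses. It leaves open whether Simes' test is exactly valid for all two-sided Gaussian tests under the global null; see [12, 13].

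## Supplementary Material

We use three classical facts.

- If $\hat G$ is the empirical distribution function of independent uniform variables, then $\hat G(t)/t$ is a reverse martingale, and $\mathbb P\{\sup_t\hat G(t)/t\ge y\}\le1/y$. This is Daniels' inequality [15].
- If $\Pi$ is a Poisson process of rate $\kappa<1$, then $\mathbb P\{\Pi(k)<k\text{ for all integers }k\ge1\}=1-\kappa$, by the ballot theorem [16]. Conditioning on $\Pi(1)=0$ gives
$$\mathbb P\{\Pi(k)\le k\text{ for all integers }k\ge1\}=(1-\kappa)e^{\kappa}. \tag{S1}$$
- BH at level $q$ has FDR exactly $qn/M$ when $n$ of the $M$ $p$-values are null, uniform, and independent of each other and of the rest [2].

### Proof of Proposition 1

Put $b=\sqrt{2\log B}=\rho z$, $\sigma=\sqrt{1-\rho^2}$ and $\tau=\sqrt{1-\lambda^2/z^2}$. Let

$$k(u,g)=\frac1\sigma\exp\Big\{\frac{g^2}2-\frac{(g-\rho u)^2}{2\sigma^2}\Big\},\qquad K(u)=\frac1B\sum_{l=1}^Bk(u,G_l).$$

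Then $k(u,g)\phi(u)$ is the $N(\rho g,\sigma^2)$ density at $u$, and $k(u,g)\phi(g)$ is the $N(\rho u,\sigma^2)$ density at $g$.

**Lemma 1.** *Fix $0<\epsilon<1$ and put $u_0=(1+\epsilon)z$. With probability tending to one as $B\to\infty$:*

1. *$K(u)\le1+\epsilon$ for $|u|\le u_0$;*
2. *$K(u)\ge1-\epsilon$ for $|u|\le(1-\epsilon)z$;*
3. *$K(u)\le\epsilon\exp\{-\rho^2(|u|-u_0)^2/(2\sigma^2)\}$ for $|u|\ge u_0$.*

Condition on $Z$ and write $\nu=\mu+\lambda Z$. Let $F_l$ be the distribution function of a $p$-value in block $l$, given also $G_1,\dots,G_B$, and let $F=B^{-1}\sum_lF_l$. Let $\hat F_l$ and $\hat F$ be the empirical counterparts. The Simes $p$-value is the reciprocal of $\sup_{0<t\le1}\hat F(t)/t$.

First fix $B$ and let $n\to\infty$. On $[t_0,1]$, the ratio $\hat F(t)/t$ converges uniformly to $F(t)/t$, by the Glivenko–Cantelli theorem. The conditional variance $\tau^2\sigma^2$ is less than one, so $F_l(t)/t\to0$ as $t\to0$. By Daniels' inequality, $\sup_t\hat F_l(t)/F_l(t)$ is bounded in probability, uniformly in $n$. The range $t<t_0$ is therefore negligible for small $t_0$, and

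$$\sup_t\hat F(t)/t\to\sup_tF(t)/t\quad\text{in probability}.$$

Choose $n(B)$ so that these two suprema differ by more than $1/B$ with unconditional probability at most $1/B$.

It remains to show, for each fixed $\nu$, that

$$\sup_tF(t)/t\to\max_{0\le s\le1}\gamma(s)\quad\text{in probability},\qquad \gamma(s)=\cosh(\nu s)\,e^{-\lambda^2s^2/2}.$$

Let $f$ be the conditional density of $X_{lj}$, averaged over the blocks. With $u=(x-\nu/z)/\tau$,

$$\frac{f(x)}{\phi(x)}=\frac{K(u)}{\tau}\exp\Big\{\frac{\tau\nu u}{z}-\frac{\lambda^2u^2}{2z^2}+\frac{\nu^2}{2z^2}\Big\}. \tag{S2}$$

Work on the event of Lemma 1. Uniformly for $|u|\le u_0$, the right side of (S2) equals

$$\{1+o(1)\}\,K(u)\exp\{\nu x/z-\lambda^2x^2/(2z^2)\}.$$

For $|u|=u_0+y$ with $y\ge0$ and $B$ large, it is at most

$$\{1+o(1)\}\,\epsilon\,e^{2|\nu|}\exp\{|\nu|y/z-\rho^2y^2/(2\sigma^2)\}\le2\epsilon e^{2|\nu|}.$$

Thus $\bar f(x)=\{f(x)+f(-x)\}/\{2\phi(x)\}$ satisfies, for all $x\ge0$,

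$$\bar f(x)\le\{1+\epsilon+o(1)\}\max_{0\le s\le1+2\epsilon}\gamma(s)+2\epsilon e^{2|\nu|}.$$

For $t=2\bar\Phi(x)$, the ratio $F(t)/t$ is the mean of $\bar f(|Y|)$ for a standard normal $Y$ conditioned on $|Y|\ge x$. It therefore obeys the same upper bound.

For the lower bound, take $x=sz$ with $0<s<1-\epsilon$ fixed. The conditional law of $|Y|$ concentrates on $[sz,sz+1]$, where $\bar f\ge\{1-\epsilon-o(1)\}\gamma(s)$. Since $\epsilon$ is arbitrary and $\gamma$ is continuous, the claim follows. ∎

**Proof of Lemma 1.** Let $b_0^2=b^2-\frac12\log\log B$. The event $\max_l|G_l|\le b_0$ fails with probability at most $2B\phi(b_0)/b_0=O\{(\log B)^{-1/4}\}$. On this event $K$ equals

$$\tilde K(u)=B^{-1}\sum_lk(u,G_l)\,\mathbf 1\{|G_l|\le b_0\}.$$

This is a sum of independent terms with values in $[0,\delta]$, where $\delta=\sigma^{-1}(\log B)^{-1/4}$. Its mean is $\mathbb P(|\rho u+\sigma Y|\le b_0)\le1$, so its variance is at most $\delta$. By Bernstein's inequality, it deviates from its mean by more than $\epsilon/4$ with probability at most $2e^{-c\epsilon^2/\delta}$, for an absolute constant $c>0$.

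Take a grid in $[-u_0,u_0]$ that contains the endpoints, has spacing at most $b^{-2}$, and has $O(b^3)$ points. With probability tending to one, no such deviation occurs on the grid. For $|g|\le b_0$ and $|u|\le u_0$ we have $|\partial_u\log k(u,g)|\le3b/\sigma^2$. Hence $\tilde K$ changes by a factor $1+o(1)$ between grid points. This proves item 1. The mean tends to one uniformly on $|u|\le(1-\epsilon)z$, which proves item 2.

The mean tends to zero at $\pm u_0$, so $\tilde K(\pm u_0)\le\epsilon$. For $u\ge u_0$ and $g\le b_0<\rho u_0$,

$$(\rho u-g)^2\ge(\rho u_0-g)^2+\rho^2(u-u_0)^2 .$$

Item 3 follows, the case $u\le-u_0$ being symmetric. ∎

### Proof of Theorem 1

We first construct idealized trees, and then realize them in Gaussian models.

**Passing.** Say that a node *passes at level $a$* if its $p$-value is at most $a$. By Simes' rule, a node with $M$ children passes at $a$ if and only if, for some $r\ge1$, at least $r$ children pass at $ar/M$. We then say that rank $r$ *succeeds*. If $r$ is the largest successful rank, exactly $r$ children pass at $ar/M$. TreeBH selects these children and continues into each of them at level $ar/M$.

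Define $U_v(a)$ as follows. At a null leaf it is the indicator of passing at $a$, and at a non-null leaf it is zero. At an internal node it is the average of $U_c(ar/M)$ over the selected children $c$, or zero if there are none. Then $\mathrm{sFDP}=U_{\rm root}(q)$. Inserting a node with a single child changes neither passing nor $U$, so short branches can be padded to any depth.

**Templates.** A *template* is a finite rooted tree with two kinds of terminal nodes.

- Null leaves have independent standard normal statistics $Z_i$, and all have the same weight $w$.
- Non-null terminal nodes have $U=0$ and a prescribed passing rule. The rule is monotone in the level, depends only on the $Z_i$ of the template, and never passes below some positive level.

Passing and $U$ are defined at internal nodes by the recursions above. If the template has $n$ null leaves, put $\pi=nw$.

For all sufficiently small $a$, no non-null terminal node can be selected. For such $a$, we have $U_{\rm root}(a)=1$ whenever the root passes, and

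$$\{\min_ip_i\le aw\}\subseteq\{\text{the root passes at }a\}\subseteq\{\min_ip_i\le aw\}\cup\{p_i\le a\text{ for two null leaves}\}. \tag{S3}$$

The first inclusion holds for every $a$, by using rank one along the path to the leaf. For the second, if only one leaf is selected, then all ranks along its path equal one. In particular, the root passes at $a$ with probability $\pi a+O(a^2)$.

Call a template *regular* if it has the following two properties.

- **(A)** Its root passes at level $q$ almost surely.
- **(B)** There is $\vartheta<1$ such that its root passes at level $qs$ with probability at most $\vartheta s$, for all $0<s<1$.

Only two kinds of non-null terminal node are needed for Theorem 1. A *constant probe* with threshold $t$ passes at $a$ if and only if $a\ge t$. A *probe* $(t,i,\varsigma,c)$, with $\varsigma=\pm1$ and $c>0$, passes at $a$ if and only if either $a>t$, or $a=t$ and $\varsigma Z_i<c$.

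A *gate* with threshold $t$ and cutoff $c$ is a node whose children are the probes $(t,i,\pm1,c)$, for all null leaves $i$ in a given set. It passes at every $a>t$ and at no $a<t$. At $a=t$ only the top rank can succeed, so the gate passes at $t$ if and only if $\max_i|Z_i|<c$. In that case we call it *open*.

**The first template.** Let $T_2$ be a root with $M=n+1$ children: $n$ null leaves and a constant probe with threshold $q/M$. Rank one always succeeds at level $q$, so (A) holds.

If rank $r$ succeeds at level $qs$ with $s<1$, the probe can contribute only when $r\ge2$. At least $r/2$ null $p$-values are then at most $qsr/M$. Daniels' inequality gives (B) with $\vartheta=2q<1$.

Finally, $\pi=n/M$ and $\mathbb E\,U_{\rm root}(q)=qn/M$. These tend to $1$ and $x_2$ as $n\to\infty$.

**Adding a level.** Given a template $T$ and an integer $R$ with $1\le R<1/q$, define $T^{(m)}$ as follows. Its root has $M=m+R$ children. Of these, $m$ are independent copies of $T$. With the minimum taken over the null leaves of all the copies, put

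$$J=\Big\lceil\frac{M\min_ip_i}{qw}\Big\rceil,$$

where $w$ is the weight of a null leaf in $T$. The other $R$ children are gates reading all these null leaves:

- for $j=2,\dots,R$, the gate $\Gamma_j$ has threshold $qj/M$ and is open if and only if $J\ge j$;
- the gate $\Gamma_*$ has threshold $q$ and is open if and only if $J>R$.

Each of these conditions has the required form $\max_i|Z_i|<c$.

**Lemma 2.** *Let $T$ be regular, with $\mathbb E\,U_{\rm root}(q)=x$, and put $\kappa=q\pi$. Then $T^{(m)}$ is regular for large $m$. Its root satisfies*

$$\liminf_{m\to\infty}\mathbb E\,U(q)\ge e^{-\kappa R}x+\kappa(1-\kappa)e^{-\kappa R}h_R+\frac2{R+1}\Big[1-e^{-\kappa R}\{1+R\kappa(1-\kappa)\}\Big].$$

The value of $\pi$ for $T^{(m)}$ is $\pi m/M$. The bound in Lemma 2 is continuous in $(\kappa,x)$, is increasing in $x$, and equals $\Psi_R(x)$ at $\kappa=q$. Start from $T_2$ and apply the lemma $L-2$ times, using the maximizing $R$ each time and taking $n$ and each $m$ large. We obtain a template $T_L$ with

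$$\mathbb E\,U_{\rm root}(q)\ge x_L-\varepsilon/2 .$$

**Gaussian realization.** Replace each probe of $T_L$, constant or not, by a family from Proposition 1. Use fresh variables $G_l,\xi_{lj}$ for each family, and take $\rho^2\le\eta/2$.

The first template then has two levels, and so does each gate. Each application of Lemma 2 adds one level. After padding, we have a tree with $L$ levels.

The value of $U_{\rm root}(q)$ depends on such a family only through comparisons of its Simes $p$-value with a finite set $\mathcal A$ of levels. These levels have the form $q\prod_jr_j/M_j$. For a constant probe with threshold $t$, take $\lambda=0$ and choose $\mu$ so that $1/\cosh\mu$ lies below $t$ and above all the smaller points of $\mathcal A$.

For a probe $(t,i,\varsigma,c)$, take $Z=Z_i$ and $\lambda>0$. Define $\nu_\lambda>0$ by $\cosh\nu_\lambda=e^{\lambda^2/2}/t$, and set $\mu=-\varsigma(\nu_\lambda+\lambda c)$. Fix $Z_i$ and let $\lambda\to0$. Then

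$$|\nu|=|\mu+\lambda Z_i|=\nu_\lambda+\lambda(c-\varsigma Z_i)$$

stays bounded away from zero. For $0\le s\le1$ and small $\lambda$, concavity of $\tanh$ gives

$$\frac{d}{ds}\log\{\cosh(s\nu)e^{-\lambda^2s^2/2}\}\ge s\,(|\nu|\tanh|\nu|-\lambda^2)\ge0 .$$

Hence (3) equals $e^{\lambda^2/2}/\cosh\nu$. This tends to $t$ as $\lambda\to0$. It lies below $t$ if $\varsigma Z_i<c$, and above $t$ if $\varsigma Z_i>c$.

For almost every $Z_i$ and all sufficiently small $\lambda$, the limit (3) therefore avoids $\mathcal A$ and compares with every point of $\mathcal A$ exactly as the probe does. There are finitely many probes. Taking first $\lambda$ small and then $B$ large, we can make all comparisons agree with those of the template with probability at least $1-\varepsilon/2$.

Every new statistic has mean $\mu/z\ne0$, so $U=0$ on the new families. Since $0\le U\le1$, this gives $\mathrm{sFDR}^L\ge x_L-\varepsilon$.

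The null statistics are the independent $Z_i$. Every off-diagonal correlation is nonnegative and at most $\rho^2+\lambda/z$, which is at most $\eta$ for large $B$. Each non-null statistic has its own noise term $\xi_{lj}$, so $\Sigma$ is nonsingular. Finally, $\Psi_1(x)=1-e^{-q}(1-x)$, which gives $x_L\ge1-e^{-q(L-2)}$. ∎

**Proof of Lemma 2.** For real $0<y<M$, let $N(y)$ be the number of copies of $T$ that pass at level $qy/M$.

*Bounds on $N$.* The passing events of a copy increase with the level. They can therefore be coupled with a uniform variable by the quantile transformation, independently across copies. By (B), $N(y)/y$ is then bounded by a reverse martingale with mean at most $\vartheta$ and variance at most $1/K$ at $y=K$.

Fix an integer $K>R$ with $1-R/K>\vartheta$, and put

$$\delta_K=K^{-1}(1-R/K-\vartheta)^{-2}.$$

Kolmogorov's inequality gives, for $0<s\le1$ and uniformly in $m$,

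$$\mathbb P\Big\{\sup_{K\le y<M}\frac{N(y)}y\ge\frac{1-R/K}{s}\Big\}\le\delta_Ks^2. \tag{S4}$$

By (S3) and Daniels' inequality,

$$\mathbb P\Big\{\sup_{0<y\le K}\frac{N(y)}y\ge a\Big\}\le\frac{q+o(1)}a, \tag{S5}$$

where $o(1)\to0$ as $m\to\infty$, uniformly in $a>0$.

Also by (S3), the vector $(N(1),\dots,N(K))$ converges in law to $(\Pi(1),\dots,\Pi(K))$, where $\Pi$ is a Poisson process of rate $\kappa$. For $j\le R$, the events $\{J\le j\}$ and $\{N(j)\ge1\}$ differ by an event of probability $O(1/m)$.

*Property (B).* Suppose that rank $r$ succeeds at level $qs$ with $s<1$, and put $y=sr<M$. The gate $\Gamma_*$ does not pass at $qy/M$. At most $\min\{R-1,(y-1)_+\}$ of the other gates do. Hence

$$N(y)\ge\max(1,\,r-R+1)\ge r/R .$$

If $y\le K$, this gives $N(y)/y\ge1/(sR)$. If $y>K$, it gives $N(y)/y\ge(1-R/K)/s$. By (S4) and (S5), the root passes at level $qs$ with probability at most

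$$s\,\{qR+o(1)+\delta_K\}.$$

Since $qR<1$, property (B) holds when first $K$ and then $m$ are taken large.

*The event $J>R$.* All $M$ children pass at level $q$: the copies by (A), the $\Gamma_j$ because their thresholds are below $q$, and $\Gamma_*$ because it is open. So the root passes, and $U(q)$ is $M^{-1}$ times the sum of $m$ independent copies of the corresponding variable for $T$. By the law of large numbers,

$$\mathbb E[U(q);\,J>R]\to e^{-\kappa R}x. \tag{S6}$$

*The event $J\le R$.* Rank $M$ fails, because $\Gamma_*$ is closed. Rank $J$ succeeds, because $\Gamma_2,\dots,\Gamma_J$ pass at $qJ/M$, and so does the copy containing the smallest null $p$-value. This completes the proof of (A).

Let $r<M$ be the largest successful rank. If $r>K$, then $N(r)\ge r-R+1$, an event of probability at most $\delta_K$ by (S4). If $r\le K$ and $m$ is large, the selected copies are entered at a level so small that each has $U=1$. In that case $U(q)=N(r)/r$. Define

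$$A=\{N(k)\le k-R\ \text{ for all integers } R<k<M\}.$$

On $A$ we have $N(R+1)\le1$. At a rank $k$ with $J<k\le R$, the gate $\Gamma_k$ is closed, so at most $1+(k-2)<k$ children pass. At a rank $k$ with $R<k<M$, at most $(k-R)+(R-1)<k$ children pass. Thus $r=J$ and $U(q)=1/J$.

Off $A$, some rank greater than $R$ succeeds. If $r\le K$, then

$$U(q)=\frac{r-R+1}{r}\ge\frac2{R+1}.$$

By (S4), restricting the definition of $A$ to $k\le K$ changes it on an event of probability at most $\delta_K$. Let $m\to\infty$ and then $K\to\infty$. For $j\le R$, the limit of the event $\{J=j\}\cap A$ requires that $\Pi$ have exactly one point in $(0,R+1]$, that this point lie in $(j-1,j]$, and that $\Pi(R+1+k)-\Pi(R+1)\le k$ for all $k\ge1$. By (S1),

$$\mathbb P(J=j,\,A)\to\kappa e^{-\kappa(R+1)}(1-\kappa)e^\kappa=\kappa(1-\kappa)e^{-\kappa R}.$$

Since $\mathbb P(J\le R)\to1-e^{-\kappa R}$, we obtain

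$$\liminf_{m\to\infty}\mathbb E[U(q);\,J\le R]\ge\kappa(1-\kappa)e^{-\kappa R}h_R+\frac2{R+1}\Big[1-e^{-\kappa R}-R\kappa(1-\kappa)e^{-\kappa R}\Big]. \tag{S7}$$

Adding (S6) and (S7) proves the lemma. ∎

### Proof of Theorem 2

Put $\zeta=q/d$ and $\ell=\log(1/\zeta)$. We divide the selected null leaves into groups according to their weights $\omega_i$.

*Leaves with $\omega_i\ge\zeta$.* By (1), for $0<x\le1$, leaf $i$ is selected with $\omega_i\ge x$ only if $p_i\le qw_i/x$. The expected total weight of this group is therefore at most

$$\sum_i\int_0^1\frac{qw_i}{\max(x,\zeta)}\,dx\le q(1+\ell). \tag{S8}$$

*The remaining leaves.* Assign such a leaf $i$ to the deepest node $u$ on its path for which $\omega_i<\zeta\omega_u$. The root satisfies this inequality and $i$ does not, so $u$ is an internal node. Write $r=|\mathcal S_u|$ and $y_i=\omega_i/\omega_u$. The next node on the path has weight $\omega_u/r$, so $y_i\in[\alpha,\beta]$, where

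$$\alpha=\zeta/r,\qquad\beta=\min(\zeta,1/r).$$

Thus $\beta\le\zeta$ and $\log(\beta/\alpha)\le\ell$. If $u$ is at level $L-1$, then every assigned leaf has $y_i=1/r<\zeta$, and we may take $\alpha=\beta=1/r$ instead.

For every internal node $u$, selected or not, define

$$N_u(s)=\#\{\text{null leaves }i\text{ below }u:\ p_i\le s\,w_i/w_u\},$$

$$\tilde N_u(s)=\{N_u(s)-d\}_+,\qquad D_u=\int_0^\infty\{\tilde N_u(s)-s\}_+\,\frac{ds}{s^2}.$$

These quantities do not depend on the selections.

Validity of the $p$-values gives $\mathbb EN_u(s)\le s$, and the dependence assumption gives $\operatorname{Var}N_u(s)\le ds$. Therefore

$$\mathbb E\{\tilde N_u(s)-s\}_+\le\tfrac12\sqrt{ds}.$$

Each leaf counted by $N_u(s)$ is pairwise independent of at least $\tilde N_u(s)$ other counted leaves. The expected number of ordered independent pairs that are both counted is at most $s^2$. Since $d\tilde N_u\le N_u\tilde N_u$, we get $\mathbb E\tilde N_u(s)\le s^2/d$. Combining the two bounds,

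$$\mathbb ED_u\le\int_0^d\frac{ds}d+\int_d^\infty\frac{\sqrt d}{2}\,s^{-3/2}\,ds=2. \tag{S9}$$

Now let $u$ be a node to which some leaves are assigned, and put $b=qw_u/\omega_u$. By (1), $y_i\ge x$ implies $p_i\le(b/x)\,w_i/w_u$. At most $d+\tilde N_u(b/x)$ assigned leaves therefore have $y_i\ge x$. With $s_0=b/\beta$ and $s_1=b/\alpha$, summing over the assigned leaves gives

$$\sum_iy_i=\int_0^\beta\#\{i:y_i\ge x\}\,dx\le d\beta+b\Big\{\frac{\tilde N_u(s_1)}{s_1}+\int_{s_0}^{s_1}\tilde N_u(s)\,\frac{ds}{s^2}\Big\}.$$

Since $\tilde N_u$ is nondecreasing,

$$\frac{\tilde N_u(s_1)}{s_1}\le2\int_{s_1}^{2s_1}\tilde N_u(s)\,\frac{ds}{s^2}.$$

Using $\tilde N_u(s)\le s+\{\tilde N_u(s)-s\}_+$ in both integrals, the expression in braces is at most $\log(\beta/\alpha)+2\log2+2D_u$.

Multiply by $\omega_u$, and note that $d\beta\le q$ and $\omega_ub=qw_u$. The leaves assigned to $u$ have total weight at most

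$$q\,\omega_u+q\,w_u\big\{\ell\,\mathbf 1(u\text{ is not at level }L-1)+2\log2+2D_u\big\}.$$

Sum over the nodes at levels $0,\dots,L-1$. On each level the $\omega_u$ sum to at most one and the $w_u$ sum to one. Taking expectations and using (S8) and (S9),

$$\mathrm{sFDR}^L\le q(1+\ell)+(L-1)q\ell+Lq(5+2\log2)\le Lq(\ell+8).\qquad∎$$

### Proof of Corollary 1

Both upper bounds follow from Theorem 2 with $d=1$.

For the lower bounds take $R=\lfloor\{q\log(1/q)\}^{-1}\rfloor$. Then $qR\to0$ and $h_R\sim\log(1/q)$. The last term of (2) is nonnegative, so

$$\Psi_R(x)\ge\{1-o(1)\}\{x+q\log(1/q)\} \tag{S10}$$

uniformly in $x\ge0$. Iterating (S10) $L-2$ times and applying Theorem 1 gives the Gaussian lower bound.

When the non-null $p$-values are unrestricted, a gate with threshold $t$ can be realized as a single leaf. Its $p$-value is $t$ when the gate is open, and slightly larger when it is closed. It therefore suffices to start from a regular template with one level whose error is $\Psi_R(0)-o(1)$.

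Form $T^{(m)}$ with $T$ a single null leaf. Replace $\Gamma_*$ by a non-null leaf with $p$-value $q/M$ if $J>R$, and $p$-value one otherwise. Property (A) holds, through rank one if $J>R$ and through rank $J$ otherwise.

If rank $r$ succeeds at level $qs$ with $s<1$, at most $\min(sr,R)$ non-null children pass. Hence $N(sr)\ge\max(1,r-R)\ge r/(R+1)$. Daniels' inequality gives (B) with $\vartheta=q(R+1)$, which is less than one for small $q$.

The proof of (S7) used only property (B) of $T$, which a single null leaf satisfies with $\vartheta=q$. It applies unchanged and gives $\liminf_m\mathbb E\,U(q)\ge\Psi_R(0)$. Applying Lemma 2 a further $L-1$ times, together with (S10), gives

$$W_L(q)\ge\{L-o(1)\}\,q\log(1/q).\qquad∎$$
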